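\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LC}{\Lambda^C_{s,\infty}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The clamped infinity fractional bilaplacian:\\ eikonal property, the ball, and Faber--Krahn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on every bounded open set, every first clamped eigenfunction of the infinity fractional bilaplacian has a fractional Laplacian of constant modulus. Carano and Carbotti conjectured this for symmetric domains. On Lipschitz sets we replace the two unknown measures in their PDE system by an integrable function and a single Dirac mass. We compute the eigenvalue and the unique eigenfunction of the ball, in every dimension and for every order. Finally, we prove the sharp clamped Faber--Krahn inequality for ellipsoids, and for all bounded open subsets of the line when $s=\frac12$. For arbitrary sets we prove it up to a factor which tends to $1$ as $s\to0$, as $s\to1$, and as $n\to\infty$.
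\end{abstract}

\section{Introduction}

Eigenvalue problems in $L^\infty$ go back to Juutinen, Lindqvist and Manfredi \cite{JLM}. The second order problem was studied by Katzourakis and Parini \cite{KP}, who solved it on the ball and proved a Faber--Krahn inequality, under both hinged and clamped conditions. Carano and Carbotti \cite{CC} have recently introduced the fractional versions, building on work of Carano and Moser \cite{CM}. They identify the hinged eigenfunction with the torsion function and prove the hinged Faber--Krahn inequality.

This paper deals with the clamped problem. For $s\in(0,1)$, $n\ge1$ and a nonempty bounded open set $\Om\subset\R^n$, it reads
\begin{equation}\label{eq:lambda}
\LC(\Om):=\inf_{u\in\W_0^{2s,\infty}(\Om)\setminus\{0\}}\frac{\|(-\Delta)^su\|_{L^\infty(\R^n)}}{\|u\|_{L^\infty(\R^n)}},
\end{equation}
where
\[
\W_0^{2s,\infty}(\Om):=\{u\in L^\infty(\R^n):u=0\text{ in }\R^n\setminus\Om,\ (-\Delta)^su\in L^\infty(\R^n)\}.
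\]

Let us recall what is known. If $\Om$ is Lipschitz and satisfies a uniform exterior ball condition, \cite[Theorem 2]{CC} provides a minimizer $u_\infty$ with $\|u_\infty\|_\infty=1$ and nonzero finite measures $\mu_\infty,\nu_\infty$ such that
\begin{equation}\label{eq:old}
(-\Delta)^su_\infty=\LC(\Om)\frac{d\mu_\infty}{d|\mu_\infty|}\ \text{ in }\operatorname{supp}\mu_\infty\setminus\partial\Om,\qquad(-\Delta)^s\mu_\infty=\nu_\infty\ \text{ in }\Om.
\end{equation}
Here $\nu_\infty$ is supported in $\{|u_\infty|=1\}$, and $\mu_\infty$ has a density $f_\infty$ in $\Om$. Three questions remain open in \cite{CC}. First, \eqref{eq:old} says nothing where $f_\infty$ vanishes. It is conjectured there that this set is negligible on symmetric domains such as the ball, which would give the \emph{eikonal property} $|(-\Delta)^su_\infty|=\LC(\Om)$ a.e.\ in $\Om$. Second, the eigenvalue of the ball is determined only up to the factor $(1+s)\max\{1,2s/n\}$. Third, the clamped Faber--Krahn inequality is not known.

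Our first result proves the eikonal property for every minimizer, with no assumption of symmetry, regularity or connectedness.

\begin{theorem}\label{thm1}
Let $\Om\subset\R^n$ be a nonempty bounded open set. Then $\LC(\Om)$ is positive and attained. Let $u$ be any minimizer, normalized so that $u(x_0)=\|u\|_\infty=1$ at some $x_0\in\Om$.
\begin{itemize}
\item[(i)] There is a finite measure $\mu$, supported in $\overline\Om$ and having a density $f$ in $\Om$, such that
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
(-\Delta)^su&=\LC(\Om)\sgn f&&\text{a.e. in }\Om,\\
(-\Delta)^s\mu&=\delta_{x_0}&&\text{in }\Om.
\end{aligned}\right.
\end{equation}
The function $f$ is real analytic in $\Om\setminus\{x_0\}$, is nonzero a.e., and takes both signs. In particular, $|(-\Delta)^su|=\LC(\Om)$ a.e.\ in $\Om$.
\item[(ii)] No other minimizer satisfies $u(x_0)=\|u\|_\infty=1$.
\item[(iii)] If $\Om$ is Lipschitz, then $|\mu|(\partial\Om)=0$ and
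\[
\frac1{\LC(\Om)}=\|f\|_{L^1(\Om)}=\max_{x\in\Om}\ \min\big\{\|h\|_{L^1}:h=0\text{ in }\R^n\setminus\Om,\ (-\Delta)^sh=\delta_x\text{ in }\Om\big\}.
\]
\end{itemize}
\end{theorem}

The conjecture also holds in its literal form.

\begin{corollary}\label{cor1}
In \eqref{eq:old} one has $|\{x\in\Om:f_\infty(x)=0\}|=0$ and $|\mu_\infty|(\R^n\setminus\Om)=0$.
\end{corollary}

We use duality at a fixed point in place of $L^p$-approximation, together with unique continuation. Along the way we show that a finite measure which is $s$-harmonic in a Lipschitz set cannot charge its boundary (Lemma \ref{lem:bdry}). For Lipschitz sets, this also answers the question on boundary concentration raised in the introduction of \cite{CM}.

Our second result solves the problem on the ball. Let $\beta$ be the probability measure on $(0,1)$ given by
\[
d\beta(z):=\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2)\Gamma(s)}\,z^{\frac n2-1}(1-z)^{s-1}dz.
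\]
Define $a=a(n,s)\in(0,1)$ and $K_{n,s}$ by
\[
\beta\big((0,a^2)\big)=\frac12,\qquad K_{n,s}:=\frac{\Gamma(\frac n2)}{4^s\,\Gamma(1+s)\Gamma(\frac n2+s)}.
\]

\begin{theorem}\label{thm2}
For all $n\geq1$, $s\in(0,1)$ and $R>0$,
\begin{equation}\label{eq:ball}
\LC(B_R)=\left(2K_{n,s}(aR)^{2s}\int_{a^2}^1z^{-s}\,d\beta(z)\right)^{-1}.
\end{equation}
The minimizers are exactly the nonzero multiples of $U(\cdot/R)$, where
\begin{equation}\label{eq:U}
U(x):=2K_{n,s}\int_{a^2}^1\Big(\frac{a^2}z-|x|^2\Big)_+^s\,d\beta(z).
\end{equation}
One has $(-\Delta)^sU=1$ for $|x|<a$ and $(-\Delta)^sU=-1$ for $a<|x|<1$.
\end{theorem}

Finally, we turn to the Faber--Krahn inequality.

\begin{theorem}\label{thm3}
Let $\Om\subset\R^n$ be a bounded open set with $|\Om|=|B_R|$.
\begin{itemize}
\item[(i)] Assume either that $\Om$ is an ellipsoid, or that $n=1$ and $s=\frac12$. Then
\begin{equation}\label{eq:FK}
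\LC(\Om)\ge\LC(B_R),
\end{equation}
with equality only if $\Om$ is a ball. In the second case, \eqref{eq:FK} reads
\[
|\Om|\,\Lambda^C_{1/2,\infty}(\Om)\ge\frac{\pi}{\sqrt2\,\log(1+\sqrt2)}.
\]
\item[(ii)] For arbitrary $\Om$, $n$ and $s$, with $C_n$ depending only on $n$,
\[
\LC(\Om)\ge\frac{\LC(B_R)}{1+\eps_{n,s}},\qquad\eps_{n,s}:=\min\Big\{\frac{2s}n(a^{-n}-1),\ C_n(1-s)\Big\}.
\]
Moreover $\eps_{n,s}\le2s/n$, and $\eps_{n,s}=O(s\,2^{-1/s})$ as $s\to0$ for fixed $n$.
\end{itemize}
\end{theorem}

We have not been able to prove or disprove \eqref{eq:FK} in full generality. In the local case clamped functions satisfy $\int_\Om\Delta u=0$, whereas here part of the mass of $(-\Delta)^su$ lies outside $\Om$. Proposition \ref{prop:comp} shows that \eqref{eq:FK}, with its equality case, holds whenever
\begin{equation}\label{eq:mass}
\int_\Om(-\Delta)^su\,dx\le(2a^n-1)\,|\Om|\,\|(-\Delta)^su\|_{L^\infty(\R^n)}\qquad\forall u\in\W_0^{2s,\infty}(\Om).
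\end{equation}
Part (i) is obtained by proving \eqref{eq:mass}. On the domains considered in \cite{CC}, the first entry of the minimum in (ii) can also be deduced from their hinged inequality and Theorem \ref{thm2}.

Section \ref{sec:not} sets the notation, and Section \ref{sec:prel} collects facts on competitors and on $s$-harmonic measures. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3}.

\section{Notation}\label{sec:not}

We write $L:=(-\Delta)^s$ for the operator with symbol $|\xi|^{2s}$. For smooth $\varphi$,
\[
L\varphi(x)=\mathrm{P.V.}\int_{\R^n}(\varphi(x)-\varphi(y))\,k(x-y)\,dy,\qquad k(x):=\frac{c_{n,s}}{|x|^{n+2s}},\quad c_{n,s}:=\frac{s4^s\Gamma(\frac n2+s)}{\pi^{n/2}\Gamma(1-s)}.
\]
On bounded functions and finite signed measures, $L$ acts in the sense of distributions: $\langle L\mu,\varphi\rangle=\int L\varphi\,d\mu$. Norms and integrals with no domain are taken over $\R^n$. We denote by $\eta_\eps$ a standard mollifier and by $B_r$ the ball of radius $r$ about the origin. Radial functions are identified with their profiles.

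We abbreviate $\W(\Om):=\W^{2s,\infty}_0(\Om)$ and set
\[
\K(\Om):=\{u\in\W(\Om):\|Lu\|_\infty\le1\}.
\]
Elements of $\W(\Om)$ are continuous, and we require them to vanish at every point of $\R^n\setminus\Om$. Requiring this only a.e.\ amounts to replacing $\Om$ by the open set $\{x:|B_r(x)\setminus\Om|=0\text{ for some }r>0\}$. That set differs from $\Om$ by a null set, and equals $\Om$ in the Lipschitz case. Note the scaling $\LC(R\Om)=R^{-2s}\LC(\Om)$.

\section{Preliminaries}\label{sec:prel}

\subsection{Classical tools}

\emph{The ball} (see \cite{Bu}). For $x\in B_\rho$ and $\varphi$ smooth and bounded with bounded derivatives,
\begin{equation}\label{eq:green}
\varphi(x)=\int_{B_\rho}G_\rho(x,y)L\varphi(y)\,dy+\int_{|y|>\rho}P_\rho(x,y)\varphi(y)\,dy.
\end{equation}
The Green function $G_\rho$ is positive, symmetric and integrable in each variable. The Poisson kernel
\[
P_\rho(x,y)=C(n,s)\,(\rho^2-|x|^2)^s\,(|y|^2-\rho^2)^{-s}\,|x-y|^{-n}
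\]
is a probability density on $\{|y|>\rho\}$. Both are extended by zero, so that $LG_\rho(x,\cdot)=\delta_x-P_\rho(x,\cdot)$ in $\R^n$. By mollification, \eqref{eq:green} holds for all bounded continuous $\varphi$ with $L\varphi\in L^\infty$. For $|x|<\rho$,
\begin{equation}\label{eq:G}
G_\rho(x):=G_\rho(0,x)=\gamma_{n,s}\int_0^{\rho^2-|x|^2}\frac{t^{s-1}\,dt}{(t+|x|^2)^{n/2}},\qquad\gamma_{n,s}:=\frac{\Gamma(\frac n2)}{4^s\pi^{n/2}\Gamma(s)^2}.
\end{equation}
The torsion function is $T_\rho(x):=\int G_\rho(x,y)\,dy=K_{n,s}(\rho^2-|x|^2)_+^s$. It follows that $LT_\rho\in L^1(\R^n)$ and
\begin{equation}\label{eq:LT}
LT_\rho=1\ \text{ in }B_\rho,\qquad LT_\rho(x)=-\Phi(\rho/|x|)\ \text{ for }|x|>\rho,
\end{equation}
where $\Phi(t):=(k*T_t)(e_1)$ is positive and increasing on $(0,1)$. We also set
\[
H_\rho(x):=(\rho^2-|x|^2)^{s-1}\chi_{B_\rho}(x),\qquad\text{so that}\qquad\partial_\rho T_\rho=2sK_{n,s}\,\rho H_\rho.
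\]

\emph{The heat kernel} (see \cite{BG}). The kernel $p_t=p_t^{(n)}$ of $e^{-tL}$ is a radial probability density. It is comparable to $t(t^{1/(2s)}+|x|)^{-n-2s}$, and $p_t/t\to k$ pointwise as $t\to0$. As for any radial Fourier transform, $-\partial_rp_t^{(n)}=2\pi r\,p_t^{(n+2)}$. Hence there is $c_*=c_*(n,s)>0$ such that, with $W(x):=e^{-|x|^2}$,
\begin{equation}\label{eq:gauss}
p_t-c_*tW\ \text{ is nonnegative and radially nonincreasing for }0<t\le1.
\end{equation}
The functions $q_t:=\frac1t\int_0^tp_\tau\,d\tau$ form an approximate identity. If $h\in L^1$ and $Lh$ is a finite measure, the Fourier transform gives
\begin{equation}\label{eq:duhamel}
h-p_t*h=t\,q_t*Lh.
\end{equation}

\emph{Rearrangement} (see \cite[Theorems 3.7 and 3.9]{LL}). Let $h^\sharp$ denote the Schwarz rearrangement of $h\geq0$. If $F\ge0$ is radially nonincreasing, Riesz's inequality states that $\int h_1(F*h_2)\le\int h_1^\sharp(F*h_2^\sharp)$. If $F$ is strictly decreasing and the two sides are equal, finite and nonzero, then $h_2$ is a translate of $h_2^\sharp$.

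\subsection{Properties of competitors}

If $u$ and $Lu$ are bounded, then $\|u\|_{C^\alpha}\le C(\|u\|_\infty+\|Lu\|_\infty)$ for $0<\alpha<\min\{1,2s\}$, by \cite[Proposition 2.9]{Si}. We fix such an exponent with $\alpha>s$. Applying \eqref{eq:green} in a ball containing $\Om$, we obtain
\begin{equation}\label{eq:holder}
\|u\|_{C^\alpha(\R^n)}\le C(\Om,n,s)\|Lu\|_\infty\qquad\forall u\in\W(\Om).
\end{equation}
Outside $\overline\Om$ we have $Lu=-k*u$. So $Lu$ is smooth there, and $Lu\in L^1(\R^n)$.

Let $\zeta\in C_c^\infty(\R^n)$, and let $w$ and $Lw$ be bounded. The Leibniz formula
\[
L(\zeta w)(x)=\zeta(x)Lw(x)+w(x)L\zeta(x)-\int(\zeta(x)-\zeta(y))(w(x)-w(y))\,k(x-y)\,dy
\]
and the inequality $1+s>2s$ give
\begin{equation}\label{eq:leibniz}
\|L(\zeta w)-\zeta Lw\|_\infty\le C_\zeta\|w\|_{C^s(\R^n)}.
\end{equation}

\begin{lemma}\label{lem:dense}
If $\Om$ is Lipschitz, every $u\in\W(\Om)$ is the uniform limit of functions $u_j\in C_c^\infty(\Om)$ with $Lu_j\to Lu$ weakly$^*$ in $L^\infty(\R^n)$.
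\end{lemma}

\begin{proof}
By \eqref{eq:leibniz} and a partition of unity, we may assume that all small translations of $\operatorname{supp}u$ in some fixed direction are contained in $\Om$. Translate $u$ in that direction and then mollify. Both operations commute with $L$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $u\in\W(\Om)\setminus\{0\}$, and suppose that $g:=Lu$ is smooth in an open set $V$. Then $u$ is smooth in $V$, and $\pm\Delta u(x)<0$ at each $x\in V$ where $g(x)=\pm\|g\|_\infty$. In particular, $|g|<\|g\|_\infty$ in $\R^n\setminus\overline\Om$.
\end{lemma}

\begin{proof}
The Fourier transform gives $-\Delta u=(-\Delta)^{1-s}g$. Thus $\Delta u$ is smooth in $V$, where
\[
-\Delta u(x)=c_{n,1-s}\,\mathrm{P.V.}\int\frac{g(x)-g(y)}{|x-y|^{n+2-2s}}\,dy.
\]
Since $g$ is integrable and nonzero, it is not constant, and the sign of $\Delta u(x)$ follows. For the last claim, note that $\Delta u=0$ outside $\overline\Om$.
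\end{proof}

\subsection{On $s$-harmonic measures}

The next lemma is a version for measures of two known facts: the analyticity of $s$-harmonic functions, used in the same way in \cite{CM}, and a unique continuation property going back to M.~Riesz \cite{R} (see also \cite{GSU}).

\begin{lemma}\label{lem:ucp}
Let $\mu\ne0$ be a finite measure on $\R^n$ with $L\mu=0$ in an open set $V$. Then $\mu$ has a real analytic density in $V$, which is nonzero a.e.\ in $V$.
\end{lemma}

\begin{proof}
After a translation, let $\overline{B_{3r}}\subset V$. For small $\eps$, the function $\mu_\eps:=\mu*\eta_\eps$ satisfies $L\mu_\eps=0$ in $B_{3r}$. By \eqref{eq:green},
\[
\mu_\eps(x)=\frac1r\int_{2r}^{3r}\int_{|y|>\rho}P_\rho(x,y)\mu_\eps(y)\,dy\,d\rho\qquad\text{for }|x|<r.
\]
The factor $(\rho^2-x\cdot x)^s((x-y)\cdot(x-y))^{-n/2}$ is holomorphic in $\{x\in\mathbb C^n:|x|<r/2\}$, and bounded there uniformly in $\rho$ and $y$. The $\rho$-integral of $(|y|^2-\rho^2)^{-s}\chi_{\{\rho<|y|\}}$ is bounded uniformly in $y$. So the $\mu_\eps$ have uniformly bounded holomorphic extensions, and Montel's theorem gives an analytic density near the origin.

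Suppose that the density vanishes on a set of positive measure. Then it vanishes on a ball, which we may take centered at $0$. The equation gives $\int|x-y|^{-p}d\mu(y)=0$ for $x$ near $0$, where $p:=n+2s$. Since $\Delta|x|^{-q}=q(q+2-n)|x|^{-q-2}$, the same holds with $p+2j$ in place of $p$, for all integers $j\ge0$. Let $\tilde\mu$ be the image of $|y|^{-p}\mu$ under $y\mapsto z=y/|y|^2$. It has compact support, and
\[
\int|z|^{2j}\,(1-2x\cdot z+|x|^2|z|^2)^{-\frac p2-j}\,d\tilde\mu(z)=0\qquad\text{for $x$ near }0.
\]
The part of the integrand of degree $d$ in $x$ is a nonzero multiple of $(x\cdot z)^d|z|^{2j}$, plus multiples of $|x|^{2i}(x\cdot z)^{d-2i}|z|^{2j+2i}$ with $i\geq1$. By induction on $d$, $\int(x\cdot z)^d|z|^{2j}d\tilde\mu=0$ for all $d$ and $j$. Hence all moments of $\tilde\mu$ vanish, and $\mu=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bdry}
Let $\Om$ be bounded and Lipschitz, and let $F\subset\Om$ be compact. If $\mu$ is a finite measure on $\R^n$ with $L\mu=0$ in $\Om\setminus F$, then $|\mu|(\partial\Om)=0$.
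\end{lemma}

\begin{proof}
For small $\eps>0$, let $\{x_i\}$ be a maximal $2\eps$-separated subset of $\partial\Om$. As $\Om$ is Lipschitz, there are balls $B_{2c_0\eps}(y_i)\subset\Om\cap B_\eps(x_i)$ with $c_0>0$ independent of $\eps$. They are pairwise disjoint. Fix a nonzero $\psi\in C_c^\infty(B_{c_0})$ with $\psi\geq0$, and set
\[
\psi_i(x):=\eps^{2s}\psi\Big(\frac{x-y_i}\eps\Big),\qquad w_\eps:=-\sum_iL\psi_i.
\]
We have $|L\psi_i(x)|\le C(1+|x-y_i|/\eps)^{-n-2s}$. Since the $y_i$ are separated, for all $x$ and all $r>0$,
\begin{equation}\label{eq:tails}
\sum_i|L\psi_i(x)|\le C,\qquad\sum_{i:\,|x-y_i|>r}|L\psi_i(x)|\le C(\eps/r)^{2s}.
\end{equation}
Thus $w_\eps$ is uniformly bounded, and $w_\eps\to0$ pointwise outside $\partial\Om$. At $x\in\partial\Om$, each term $-L\psi_i(x)=(k*\psi_i)(x)$ is positive, and some $y_i$ lies within $3\eps$ of $x$. Hence $w_\eps\ge c>0$ on $\partial\Om$, with $c$ independent of $\eps$.

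Given $\zeta\in C_c(\R^n)$, the function $\varphi_\eps:=\sum_i\zeta(y_i)\psi_i$ belongs to $C_c^\infty(\Om\setminus F)$ for small $\eps$, so $\int L\varphi_\eps\,d\mu=0$. By \eqref{eq:tails} and the uniform continuity of $\zeta$, we have $L\varphi_\eps+\zeta w_\eps\to0$ uniformly. Using dominated convergence outside $\partial\Om$, we get
\[
\int_{\partial\Om}\zeta w_\eps\,d\mu\to0\qquad\text{as }\eps\to0.
\]
By density this holds for all $\zeta\in L^1(|\mu|)$. The choice $\zeta=d\mu/d|\mu|$ gives $c\,|\mu|(\partial\Om)\le0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:1}

\subsection{Existence of a minimizer}

By \eqref{eq:holder}, the Arzel\`a--Ascoli theorem and weak$^*$ compactness in $L^\infty$, the set $\K(\Om)$ is compact under uniform convergence. Therefore
\begin{equation}\label{eq:J}
J(x):=\max_{v\in\K(\Om)}v(x)\qquad\text{and}\qquad\frac1{\LC(\Om)}=\max_{x\in\Om}J(x)
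\end{equation}
are finite and attained, and $J>0$ in $\Om$. If $u$ is as in the statement, then $u/\LC(\Om)$ attains $J(x_0)$. So it suffices to study, for an arbitrary $x_0\in\Om$, the functions attaining $J(x_0)$.

\subsection{PDE derivation}

By \eqref{eq:holder}, $Lw\mapsto w(x_0)$ is a well defined linear functional on the subspace $L\W(\Om)$ of $L^\infty(\R^n)$. Its norm is $J(x_0)$. Let $\ell$ be an extension to $L^\infty(\R^n)$ with the same norm, and let $\mu$ be the finite measure representing $\ell$ on $C_0(\R^n)$. Since $L$ maps $C_c^\infty(\Om)$ into $C_0(\R^n)$,
\[
L\mu=\delta_{x_0}\quad\text{in }\Om.
\]
Test this equation with $\eps^{2s}\psi((\cdot-x_0)/\eps)$, where $\psi\in C_c^\infty$ and $L\psi(0)\ne0$. Letting $\eps\to0$, we find $\mu(\{x_0\})=0$. By Lemma \ref{lem:ucp}, $\mu$ has a density $f$ in $\Om$ which is analytic in $\Om\setminus\{x_0\}$ and nonzero a.e.

Let $v\in\K(\Om)$ attain $J(x_0)$, and put $g:=Lv$, so that $\ell(g)=\|\ell\|$. Let $\zeta\in C_c^\infty(\R^n)$ with $0\le\zeta\le1$. For every continuous $h$ with $|h|\le1$, the function $(1-\zeta)g+\zeta h$ has norm at most $1$. Hence $\ell(\zeta h)\le\ell(\zeta g)$, and the supremum over $h$ gives
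\begin{equation}\label{eq:slack}
\int\zeta\,d|\mu|\le\ell(\zeta g).
\end{equation}

Suppose first that $\operatorname{supp}\zeta\cap\overline\Om=\emptyset$. Then $\zeta g$ is continuous, so $\ell(\zeta g)=\int\zeta g\,d\mu$. As $|g|<1$ outside $\overline\Om$ by Lemma \ref{lem:max}, \eqref{eq:slack} shows that $\mu$ is supported in $\overline\Om$.

Suppose next that $\operatorname{supp}\zeta\subset\Om$. The functions $w_\eps:=v*\eta_\eps-v$ tend to $0$ in $C^s$, and $\zeta w_\eps\in\W(\Om)$. Thus $\ell(L(\zeta w_\eps))=(\zeta w_\eps)(x_0)\to0$, and \eqref{eq:leibniz} gives $\ell(\zeta Lw_\eps)\to0$. This means that
\[
\ell(\zeta g)=\lim_{\eps\to0}\ell\big(\zeta\,(g*\eta_\eps)\big)=\lim_{\eps\to0}\int_\Om\zeta\,(g*\eta_\eps)f=\int_\Om\zeta gf.
\]
By \eqref{eq:slack}, $\int\zeta(|f|-gf)\le0$. Since $|g|\le1$ and $f\ne0$ a.e., we conclude that
\begin{equation}\label{eq:sign}
g=\sgn f\qquad\text{a.e. in }\Om.
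\end{equation}

If $f$ had only one sign, one of the functions $w=\pm v$ would satisfy $Lw=1$ in $\Om$. By Lemma \ref{lem:max}, $w$ would be superharmonic in $\Om$, hence nonnegative. Take a ball $B\subset\Om$ touching $\partial\Om$. By \eqref{eq:green}, $w$ would dominate the torsion function of $B$. At the touching point this contradicts $w\in C^\alpha$ with $\alpha>s$. This proves (i).

\subsection{Uniqueness and duality}

The function $f$ was chosen independently of $v$. So, by \eqref{eq:sign}, the difference $w$ of two functions attaining $J(x_0)$ satisfies $Lw=0$ a.e.\ in $\Om$. Then $\int wLw=0$, and Plancherel's theorem gives $w=0$. This proves (ii).

If $\Om$ is Lipschitz, Lemma \ref{lem:bdry} gives $\mu=f\chi_\Om\,dx$. Let $h\in L^1$ vanish outside $\Om$ and solve $Lh=\delta_{x_0}$ in $\Om$. By Lemma \ref{lem:dense},
\[
J(x_0)=v(x_0)=\int_\Om hg\le\|h\|_{L^1},
\]
with equality for $h=f\chi_\Om$ by \eqref{eq:sign}. Together with \eqref{eq:J}, this proves (iii).\qed

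\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem \ref{thm1} to $u_\infty$ or $-u_\infty$. On an open subset of $\Om$ of full measure, $Lu_\infty$ is locally constant and of maximal modulus. There $u_\infty$ is smooth and $\Delta u_\infty\ne0$, by Lemma \ref{lem:max}. The Laplacian of a smooth function vanishes a.e.\ on each level set, so the compact set $F:=\{|u_\infty|=1\}\subset\Om$ is negligible. Since $L\mu_\infty=0$ in $\Om\setminus F$, Lemmas \ref{lem:ucp} and \ref{lem:bdry} give $f_\infty\ne0$ a.e.\ and $|\mu_\infty|(\partial\Om)=0$. Finally, \eqref{eq:old} and Lemma \ref{lem:max} exclude any mass outside $\overline\Om$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:2}

By scaling we take $R=1$. We first show that $U$ is admissible. We then prove a comparison result on general sets, which is used again in Section \ref{sec:3}. Put
\[
g_0:=\chi_{B_a}-\chi_{B_1\setminus B_a},\qquad\theta:=\frac1{|B_1|}\int g_0=2a^n-1.
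\]

\subsection{The radial candidate}

\begin{lemma}\label{lem:U}
We have $U\in\K(B_1)$, $U>0$ in $B_1$, and $LU=g_0$ a.e.\ in $B_1$. Moreover,
\begin{equation}\label{eq:Ga}
\int H_1g_0=0,\qquad|B_1|\,G_1(a)=\frac{s\,U(0)}{na^n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be the image of $2\beta|_{(a^2,1)}$ under $z\mapsto\rho=a/\sqrt z$. It is a probability measure with positive density on $(a,1)$, and
\[
U=\int_a^1T_\rho\,d\sigma(\rho).
\]
Thus $U$ is continuous, positive in $B_1$ and zero elsewhere, and $LU\in L^1$.

Under the probability density $H_r/\int H_r$, the variable $|x|^2/r^2$ has law $\beta$. Hence, for $0<r\le1$,
\[
m(r):=\frac{\int H_rg_0}{\int H_r}=2\beta\big((0,a^2/r^2)\big)-1=\sigma\big((r,1)\big).
\]
In particular $m(1)=0$, which is the first identity in \eqref{eq:Ga}.

Let $\tau(r):=\int T_r$. By \eqref{eq:LT} and the symmetry of $L$, we have $\int T_r\,LT_\rho=\tau(\min\{r,\rho\})$. Since $\partial_tT_t$ is a multiple of $H_t$, for $0<r\le1$ we obtain
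\[
\int T_r\,g_0=\int_0^rm(t)\tau'(t)\,dt=\int_a^1\tau(\min\{r,\rho\})\,d\sigma(\rho)=\int T_r\,LU.
\]
So the radial function $h:=LU-g_0$ satisfies $\int_0^r(r^2-t^2)^sh(t)t^{n-1}dt=0$ for all $r\le1$. The Abel transform is injective on $L^1$, and therefore $h=0$ a.e.\ in $B_1$.

It remains to bound $LU$ outside $B_1$. For a.e.\ $r\in(a,1)$, the identity $LU(r)=-1$ and the monotonicity of $\Phi$ give
\[
\int_a^r\Phi(\rho)\,d\sigma(\rho)\le\int_a^r\Phi(\rho/r)\,d\sigma(\rho)=1+m(r).
\]
Letting $r\to1$, we get $\int\Phi\,d\sigma\le1$. Thus $0\le-LU(x)=\int\Phi(\rho/|x|)\,d\sigma(\rho)\le1$ for $|x|>1$.

Finally, let $I:=\int_{a^2}^1z^{\frac n2-s-1}(1-z)^{s-1}dz$. The substitution $z=a^2/(t+a^2)$ in \eqref{eq:G} gives $G_1(a)=\gamma_{n,s}a^{2s-n}I$, while $U(0)=2a^{2s}I/(4^ss\,\Gamma(s)^2)$. Since $|B_1|=2\pi^{n/2}/(n\Gamma(\frac n2))$, the second identity in \eqref{eq:Ga} follows.
\end{proof}

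\subsection{A comparison principle}

The use of Riesz's inequality on superlevel sets in the next proof follows Ferone and Volzone \cite{FV}. The additional ingredient is the bound on the mean of $Lu$.

\begin{proposition}\label{prop:comp}
Let $|\Om|=|B_1|$ and $\lambda\ge0$. If $u\in\K(\Om)$ satisfies $\int_\Om Lu\le(\theta+\lambda)|\Om|$, then
\[
\max u\le\Big(1+\frac{s\lambda}{na^n}\Big)U(0).
\]
If $\lambda=0$ and equality holds, then $\Om$ is a ball and $u$ attains its maximum at the center.
\end{proposition}

\begin{proof}
We may assume $\max u>0$. Let $g:=Lu$ and $v:=(u_+)^\sharp$, and define $\rho\in(0,1]$ by $|B_\rho|=|\{u>0\}|$. The function $v$ is continuous, and $v(0)=\max u$.

For $0<r<\rho$, choose $E_r\subset\{u>0\}$ with $|E_r|=|B_r|$ and $\int_{E_r}u=\int_{B_r}v$. Since $|g|\le1$, we have both $\int_{E_r}g\le|B_r|$ and $\int_{E_r}g\le\int_\Om g+|\Om\setminus E_r|$. Using the first bound for $r\le a$ and the second for $r>a$, we get
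\begin{equation}\label{eq:Er}
\int_{E_r}g\le\int_{B_r}g_0+\lambda|B_1|\chi_{\{r>a\}}.
\end{equation}
Define the continuous function
\[
D(r):=\int_{B_r}W*v-\max_{|E|=|B_r|}\int_EW*u_+,
\]
which is nonnegative by Riesz's inequality. Applying the same inequality to the kernel in \eqref{eq:gauss}, we find, for $t\le1$,
\[
\int_{E_r}p_t*u\le\int_{E_r}p_t*u_+\le\int_{B_r}p_t*v-c_*tD(r).
\]
Hence, by \eqref{eq:duhamel} and \eqref{eq:Er},
\begin{align*}
\frac1t\int_{B_r}(v-p_t*v)+c_*D(r)&\le\int_{E_r}q_t*g\\
&\le\int_{B_r}g_0+\lambda|B_1|\chi_{\{r>a\}}+\min\{2|B_r|,\|q_t*g-g\|_{L^1}\}.
\end{align*}

We integrate the outer inequality over $(0,\rho)$ against the positive weight $-G_\rho'(r)$. Note that $\int_0^\rho(-G_\rho'(r))\int_{B_r}h\,dx\,dr=\int G_\rho h$ for every bounded $h$. As $t\to0$, the contribution of the last term vanishes by dominated convergence. By \eqref{eq:duhamel} applied to $G_\rho$, the first term gives
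\[
\frac1t\int G_\rho\,(v-p_t*v)=\int v\,\big(q_t-q_t*P_\rho(0,\cdot)\big)\longrightarrow v(0),
\]
because $v=0$ outside $B_\rho$. We obtain
\[
\max u+c_*\int_0^\rho D\,|G_\rho'|\,dr\le\int G_\rho\,g_0+\lambda|B_1|G_\rho(a).
\]
Now $G_\rho(a)\le G_1(a)$, and \eqref{eq:green} applied to $U$ gives
\[
\int G_\rho\,g_0=U(0)-\int P_\rho(0,y)U(y)\,dy\le U(0),
\]
with strict inequality if $\rho<1$. In view of \eqref{eq:Ga}, the estimate follows.

If $\lambda=0$ and equality holds, then $\rho=1$ and $D\equiv0$. By the equality case of Riesz's inequality, $u_+$ is a translate of $v$. So the open set $\Om$ contains a unit ball, at whose center $u$ is maximal. Having the same measure, $\Om$ coincides with this ball.
\end{proof}

To verify the hypothesis with $\lambda=0$, we use the following criterion.

\begin{lemma}\label{lem:crit}
Let $|\Om|=|B_1|$, and let $H:\Om\to\R$ be equimeasurable with $H_1|_{B_1}$. If $u\in\K(\Om)$ and $\int_\Om H\,Lu\le0$, then $\int_\Om Lu\le\theta|\Om|$. Moreover, $\theta>0$.
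\end{lemma}

\begin{proof}
Let $b:=H_1(a)$. Then $\sgn(b-H_1)=g_0$ a.e.\ in $B_1$, so \eqref{eq:Ga} gives
\[
b\int_\Om Lu\le\int_\Om(b-H)Lu\le\int_{B_1}|b-H_1|=\int_{B_1}(b-H_1)g_0=b\,\theta|B_1|.\qedhere
\]
\end{proof}

\subsection{Characterization of minimizers}

We treat balls and ellipsoids together. The $s$-harmonicity of the function below is known (see \cite{AJS}); we include a short proof.

\begin{lemma}\label{lem:ell}
Let $\Om=\{|Ax|<1\}$ with $A$ invertible. Then $\int H_1(Ax)Lu(x)\,dx=0$ for all $u\in\W(\Om)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dense}, we may take $u\in C_c^\infty(\Om)$. In polar coordinates, $L$ is a constant multiple of $\int_{\mathbb S^{n-1}}L_\omega\,d\omega$, where $L_\omega$ is the one-dimensional fractional Laplacian in the direction $\omega$. On a line parallel to $\omega$, the function $(r^2-|Ax|^2)_+^s$ equals $K_{1,s}^{-1}|A\omega|^{2s}$ times the torsion function of the chord cut by $\{|Ax|<r\}$. Hence, for $r$ close to $1$,
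\[
\int(r^2-|Ax|^2)_+^s\,L_\omega u\,dx=K_{1,s}^{-1}|A\omega|^{2s}\int u\,dx.
\]
Integrate in $\omega$ and differentiate at $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u\in\K(B_1)$. By Lemmas \ref{lem:ell} and \ref{lem:crit}, Proposition \ref{prop:comp} applies to $\pm u$ with $\lambda=0$, so $\|u\|_\infty\le U(0)$. As $U\in\K(B_1)$, this gives $\LC(B_1)=1/U(0)$, which is \eqref{eq:ball}. If $\|u\|_\infty=U(0)$, the equality case gives $u(0)=\pm U(0)$, and then $u=\pm U$ by Theorem \ref{thm1}(ii).
\end{proof}

\begin{remark}
On $B_1$, one can take $f=G_1-\frac{G_1(a)}{H_1(a)}H_1$ in \eqref{eq:system}. Indeed $Lf=\delta_0$ in $B_1$, and by \eqref{eq:G}
\[
\frac{G_1(r)}{H_1(r)}=\gamma_{n,s}(1-r^2)\int_0^1\frac{t^{s-1}\,dt}{(t+(1-t)r^2)^{n/2}}
\]
is strictly decreasing. So $\sgn f=g_0$ a.e., and the nodal set of $f$ is the sphere $\partial B_a$.
\end{remark}

\section{Faber--Krahn inequalities}\label{sec:3}

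We now prove Theorem \ref{thm3}, assuming by scaling that $|\Om|=|B_1|$.

\subsection{The sharp inequality}

On the line, the function required by Lemma \ref{lem:crit} can be built from the Hilbert transform $\mathcal Hh(x):=\frac1\pi\,\mathrm{P.V.}\int\frac{h(t)}{x-t}\,dt$. The first step of the next proof is the classical identity of Boole and Stein--Weiss \cite{SW,CLM}.

\begin{lemma}\label{lem:boole}
Let $n=1$ and $s=\frac12$, and let $\Om$ be a bounded open set with $|\Om|=2$. Put $\phi:=\frac\pi2\mathcal H\chi_\Om$ and $H:=\chi_\Om\cosh\phi$. Then $H|_\Om$ is equimeasurable with $H_1|_{B_1}$, and $\int H\,Lu=0$ for all $u\in\W(\Om)$.
\end{lemma}

\begin{proof}
We claim that, for any bounded open $\Om\subset\R$,
\begin{equation}\label{eq:boole}
|\{x\in\Om:e^{2\phi(x)}<t\}|=\frac t{1+t}|\Om|\qquad\forall t>0.
\end{equation}
By the $L^2$-continuity of $\mathcal H$, it suffices to consider a union of $N$ intervals $(l_j,r_j)$ with disjoint closures. On each of them, $e^{2\phi}=-\prod_j\frac{x-l_j}{x-r_j}$ goes from $0$ to $\infty$. So the polynomial $\prod_j(x-l_j)+t\prod_j(x-r_j)$, of degree $N$, has exactly one root $x_j$ in each interval. Vi\`ete's formula gives $\sum_j(x_j-l_j)=\frac t{1+t}\sum_j(r_j-l_j)$, which is \eqref{eq:boole}.

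For $\Om=(-1,1)$ one has $H=H_1$. So \eqref{eq:boole} proves the equimeasurability. In particular, $H\in L^{3/2}$ and $\int H=\pi$.

Next, consider in the upper half-plane the holomorphic function
\[
\Theta(z):=\sinh\Big(\frac12\int_\Om\frac{dt}{t-z}\Big).
\]
The argument of $\sinh$ has imaginary part in $(0,\frac\pi2)$, so $\operatorname{Im}\Theta>0$. Also $\Theta(z)\sim-1/z$ at infinity. By the Herglotz representation, $\Theta(z)=\int\frac{d\nu(t)}{t-z}$ for a probability measure $\nu$, whose absolutely continuous part has density $\frac1\pi\operatorname{Im}\Theta(x+i0)$. Almost everywhere,
\[
\Theta(x+i0)=i\cosh\phi(x)\ \text{ in }\Om,\qquad\Theta(x+i0)=-\sinh\phi(x)\ \text{ in }\R\setminus\Om.
\]
That density is therefore $H/\pi$. It has mass $1$, so $\nu$ has no singular part, and $\Theta(x+i0)=-\mathcal HH+iH$. It follows that $\mathcal HH=0$ a.e.\ in $\Om$.

Let $u\in\W(\Om)$. Since $Lu\in L^1\cap L^\infty$, we have $u'=-\mathcal HLu\in L^3$ and $Lu=\mathcal Hu'$. Moreover, $u'=0$ a.e.\ outside $\Om$. Thus $\int H\,Lu=-\int u'\,\mathcal HH=0$.
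\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
For an ellipsoid $\{|Ax|<1\}$ with $\det A=1$, take $H=H_1(A\,\cdot)$ and use Lemma \ref{lem:ell}. On the line, use Lemma \ref{lem:boole}. In both cases Lemma \ref{lem:crit} gives \eqref{eq:mass}. Now apply Proposition \ref{prop:comp} with $\lambda=0$ to a function $u\in\K(\Om)$ with $\max u=1/\LC(\Om)$. This yields \eqref{eq:FK} and its equality case.

For $n=1$ and $s=\frac12$ we have $a^2=\frac12$ and $K_{1,1/2}=1$, so
\[
U(0)=\frac{\sqrt2}\pi\int_{1/2}^1\frac{dz}{z\sqrt{1-z}}=\frac{2\sqrt2}\pi\log(1+\sqrt2).\qedhere
\]
\end{proof}

\begin{remark}
For $n=1$ and \emph{every} $s\in(0,1)$, the sharp bound $\max u\le U(0)$ holds for all \emph{nonnegative} $u\in\K(\Om)$. Indeed, translate a component of $\Om$ to $(-r,r)$. For $|x|>r$ we have $u(x)\le C(|x|-r)^\alpha$ and $\Phi(r/|x|)\le C(|x|-r)^{-s}$. By \eqref{eq:LT}, the monotonicity of $\Phi$ and $u\geq0$,
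\[
\int(T_{r+h}-T_r)Lu=\int u\,(LT_{r+h}-LT_r)\le\int_{r<|x|<r+h}u\,\big(1+\Phi(r/|x|)\big)=o(h).
\]
Hence $\int H_r\,Lu\le0$. So Lemma \ref{lem:crit} applies to the function $H$ obtained by placing a dilated copy of $H_1$ on each component, and Proposition \ref{prop:comp} gives the bound.
\end{remark}

\subsection{Arbitrary sets}

The last lemma shows that the local identity $\int_\Om\Delta u=0$ is recovered as $s\to1$, uniformly in $\Om$.

\begin{lemma}\label{lem:leak}
For every bounded open set $\Om$ and every $u\in\K(\Om)$, we have $\int_\Om Lu\le C_n(1-s)|\Om|$.
\end{lemma}

\begin{proof}
The claim is trivial for $s<\frac34$, so let $s\ge\frac34$. Below, $C$ depends only on $n$. Put $\kappa_\Om:=k*\chi_{\R^n\setminus\Om}$. It suffices to show that
\begin{equation}\label{eq:ukappa}
|u(y)|\,\kappa_\Om(y)\le C(1-s)\qquad\forall y\in\Om.
\end{equation}
Indeed, \eqref{eq:duhamel} and dominated convergence then give
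\[
\int_\Om Lu=\lim_{t\to0}\frac1t\int_\Om(u-p_t*u)=\lim_{t\to0}\frac1t\int_\Om u\,(p_t*\chi_{\R^n\setminus\Om})=\int_\Om u\,\kappa_\Om.
\]

Fix $y$ with $u(y)\neq0$. For $r>0$ set $M=M(r):=|u(y)|r^{-2s}$. We claim that
\begin{equation}\label{eq:density}
|B_r(y)\setminus\Om|\le Cr^n\min\{1,M^{-3/2}\}.
\end{equation}
We may assume that $M$ exceeds a large dimensional constant and that the left side is positive.

Let $u=\sum_{j\in\mathbb Z}u_j$ be the Littlewood--Paley decomposition. Since $\|Lu\|_\infty\le1$, we have $\|D^iu_j\|_\infty\le C2^{(i-2s)j}$ for $0\le i\le3$. Let $S$ be the sum of the $u_j$ with $2^jr\le M$. As $\frac32\le2s<2$, we get $u\in C^1$ and
\begin{gather*}
|u-S|\le C(r/M)^{2s},\qquad|\nabla u-\nabla S|\le C(r/M)^{2s-1},\\
\operatorname*{osc}_{B_r(y)}D^2S\le C\sum_{2^jr\le M}\min\{1,2^jr\}\,2^{(2-2s)j}\le CM^{1/2}r^{2s-2}.
\end{gather*}
At a.e.\ point of $B_r(y)\setminus\Om$, both $u$ and $\nabla u$ vanish. Take one such point, and let $\omega$ be the direction from it to $y$. Taylor's formula along this segment gives a point where $|\partial_\omega^2S|\ge Mr^{2s-2}$. By the oscillation bound, $|\partial^2_\omega S|\ge\frac12Mr^{2s-2}$ in all of $B_r(y)$.

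On the other hand, $|\partial_\omega S|\le C(r/M)^{2s-1}$ a.e.\ in $B_r(y)\setminus\Om$. So almost every line parallel to $\omega$ meets this set in length at most $CrM^{-2s}\le CrM^{-3/2}$. This proves \eqref{eq:density}.

Finally, since $c_{n,s}\le C(1-s)$,
\[
|u(y)|\kappa_\Om(y)=(n+2s)c_{n,s}\int_0^\infty M(r)\frac{|B_r(y)\setminus\Om|}{r^n}\frac{dr}r\le C(1-s)\int_0^\infty\min\{M,M^{-1/2}\}\frac{dM}M,
\]
which gives \eqref{eq:ukappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Every $u\in\K(\Om)$ satisfies the hypothesis of Proposition \ref{prop:comp} with $\lambda=1-\theta=2(1-a^n)$. By Lemma \ref{lem:leak} and $\theta>0$, it also does so with $\lambda=C_n(1-s)$. Since $\theta>0$ means $a^n>\frac12$, we obtain the estimate, after renaming $C_n$, as well as $\eps_{n,s}\le2s/n$.

As $s\to0$, the normalizing constant of $\beta$ is $s(1+O(s))$, and $z^{n/2-1}=1+O(1-z)$ on $(a^2,1)$. Thus
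\[
\tfrac12=\beta\big((a^2,1)\big)=(1-a^2)^s(1+O(s)).
\]
Hence $1-a^2=O(2^{-1/s})$ and $\eps_{n,s}=O(s\,2^{-1/s})$.
\end{proof}

\end{document}
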